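\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Query:} #3\end{minipage}}\par\medskip}

\title{Fully Dynamic Longest Common Substring Made Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fully dynamic longest common substring (LCS) problem asks for an LCS of two strings, each of length at most $n$, after every insertion, deletion, or substitution of a letter in either string. Amir, Charalampopoulos, Pissis, and Radoszewski showed that $\Ot(n^{2/3})$ time per edit suffices, with $\Ot(n)$ space and preprocessing time.\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $n$.} We give a short proof of their theorem that assumes nothing beyond balanced search trees. Our algorithm is deterministic, takes $\Oh(n^{2/3}\log^3 n)$ worst-case time per edit, and uses $\Oh(n)$ space.

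The algorithm keeps the fragments of length about $n^{2/3}$ in sorted order, both forwards and backwards. These lists give the LCS directly when it is short. When it is long, they let us recompute it from a difference cover of the current strings. They also answer all the string comparisons needed for their own updates.
\end{abstract}

\section{Introduction}

\subsection{Longest Common Substring (LCS) Problem}
An LCS of strings $S$ and $T$ is a string of maximum length that occurs in both. For integer alphabets, a suffix tree yields one in linear time~\cite{Weiner,Farach}. We study the following dynamic version, in which an answer is given by its length and its starting positions in $S$ and $T$.

\defproblem{Fully Dynamic LCS}{Strings $S$ and $T$, whose lengths never exceed $n$}{Insert, delete, or substitute one letter of $S$ or $T$, and return an LCS of the resulting strings}

\begin{example}
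For $S=\texttt{abcdab}$ and $T=\texttt{abxcdc}$, an LCS has length $2$. Deleting \texttt{x} from $T$ creates the LCS \texttt{abcd}. The substitution $S[2]:=\texttt{x}$ then destroys it, and the new answer, \texttt{ab} or \texttt{cd}, has to be found away from the edited position.
\end{example}

\subsection{Earlier Work}

\paragraph{Sublinear Time per Edit}
Following work on a single edit that is undone after the query~\cite{OneEdit}, Amir et al.~\cite{ACPR,ACPRj} solved \textsc{Fully Dynamic LCS} in $\Ot(n^{2/3})$ time per edit. They preprocess a snapshot of the strings and distinguish whether an LCS meets an edited position in neither string, in one, or in both. In their 2018 preprint, the first case uses heavy paths of a suffix tree and a difference cover. The second uses a generalization of heaviest induced ancestor queries, answered by multidimensional range searching. The third uses periodicity, prefix-suffix queries, and the randomized dynamic strings of Gawrychowski et al.~\cite{ODS}. The snapshot is periodically rebuilt in the background.

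\paragraph{Polylogarithmic Time per Edit}
Charalampopoulos, Gawrychowski, and Pokorski~\cite{CGP} later achieved $\Oh(\log^7 n)$ amortized time with high probability. Their solution is much faster than ours. It rests on the locally consistent parsing of~\cite{ODS}, dynamic heavy-light decompositions, and two-dimensional range trees.

\subsection{Our Results}
We reprove the main theorem of Amir et al.~\cite[Theorem 3 of the preprint]{ACPR} in a slightly stronger form: $\Oh(n^{2/3}\log^3 n)$ deterministic worst-case time per edit, $\Oh(n)$ space, and $\Oh(n\log^2 n)$ preprocessing time (Theorem~\ref{thm:main}). The proof uses none of their lemmas and no other result on string data structures. It needs no snapshots, suffix trees, periodicity, multidimensional range searching, consistent parsing, or randomization. The same proof covers their theorem on the longest repeat.

We work in the word RAM model with words of $\Omega(\log n)$ bits. Letters fit in a word and are only compared with each other.

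\subsection{Our Techniques}

\paragraph{General Scheme}
Like Amir et al., we treat answers shorter than $d\approx n^{2/3}$ separately and locate longer ones through a difference cover. They do this only for an LCS that avoids all edits made since the snapshot. Our first point is that this restriction is unnecessary. The cover has just $\Oh(n^{2/3})$ positions, so we can lay it afresh over the \emph{current} strings after each edit. It then does not matter where earlier edits took place, and their other two cases disappear.

This requires fast comparisons of fragments of the current strings. Our second point is that the sorted lists of length-$d$ fragments already provide them. An edit replaces $\Oh(d)$ fragments. If the new ones are inserted from right to left \emph{before} the old ones are deleted, each comparison reduces to one between fragments already in the list. In the end, the whole algorithm uses one kind of sorted list, in three roles.

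\paragraph{Origins of the Ingredients}
The contribution is this arrangement; the individual tools are known. Difference covers go back to~\cite{Maekawa}, and to~\cite{BK} in string algorithms. Lemmas~\ref{lem:cover} and~\ref{lem:merge} are elementary versions of the reduction to the \textsc{Two String Families LCP} problem and of its solution~\cite{LongLCF}, which builds on the merging technique of~\cite{CIMS,FGKU}. Both are also used in~\cite{ACPR}. A sorted tree of fixed-length fragments, maintained with an external structure for comparisons, is the $k$-words tree of Amir and Boneh~\cite{AB}. As we recall it, the published versions of~\cite{ACPR,ACPRj} also find short answers from neighbors in such an order, and we claim no novelty for Lemma~\ref{lem:short}. Comparing a new suffix through shorter suffixes that are already sorted is standard in online indexing~\cite{AFGKLL}; see~\cite{BK,Kosolobov} for sorting the suffixes at a difference cover.

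\subsection{Roadmap}
Section~\ref{sec:prel} introduces the sorted lists. Section~\ref{sec:lcs} proves the main theorem, and Section~\ref{sec:repeat} adapts the proof to the longest repeat.

\section{Preliminaries}\label{sec:prel}
For a string $U$, we write $U[i\dd j]$ for the fragment $U[i]\cdots U[j]$, $U_{(i)}$ for the suffix starting at position $i$, and $U^R$ for the reverse of $U$. The length of the longest common prefix of $U$ and $V$ is $\lcp(U,V)$, and $\le$ denotes the lexicographic order. Strings sharing a given prefix are consecutive in this order, which gives the following fact.

\begin{observation}\label{obs:min}
If $U_1\le\dots\le U_m$ and $p<q$, then $\lcp(U_p,U_q)=\min_{p\le r<q}\lcp(U_r,U_{r+1})$.
\end{observation}

To \emph{compare} $U$ and $V$ is to compute $\lcp(U,V)$ and to report one of the inequalities $U\le V$, $V\le U$ that holds. A \emph{sorted list} represents a multiset of strings, called its \emph{members}. Members are accessed by pointers. Each comes with its length and a color, red or blue, but its letters are not stored. A \emph{best pair} consists of a red member and a blue member whose $\lcp$ is as large as possible.

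\begin{lemma}\label{lem:list}
A sorted list with $\Oh(n)$ members can be stored in $\Oh(1)$ words per member so that each of the following takes $\Oh(\log n)$ worst-case time:
\begin{enumerate}[(a)]
\item comparing two members;
\item finding a best pair, if there is one;
\item deleting a member;
\item inserting a string, not counting $\Oh(\log n)$ comparisons of that string with members. These comparisons are supplied by the caller and are made before the list changes.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep the members in an AVL tree with parent pointers, in lexicographic order with ties broken arbitrarily. Every member but the last stores its \emph{gap}, which is its $\lcp$ with its successor. The gap is \emph{marked} if these two members differ in color. Every node stores the size of its subtree, the smallest gap in the subtree, and a pointer to a largest marked gap in the subtree. These fields are computable from the node and its children, so they can be maintained within the usual AVL bounds.

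(a) The ranks of two distinct members give their order, and a range minimum over the gaps gives their $\lcp$, by Observation~\ref{obs:min}. For a member and itself, return its length.

(b) Between any red member and any blue member there is a marked gap, and by Observation~\ref{obs:min} it is at least their $\lcp$. So a largest marked gap gives a best pair.

(c) The two gaps around the deleted member are replaced by their minimum, and the mark is updated. At either end of the list, the single adjacent gap is dropped.

(d) Descend from the root using the supplied comparisons. The neighbors of the new member lie on the search path, so these comparisons also give the new gaps.
\end{proof}

\section{Fully Dynamic LCS}\label{sec:lcs}
We maintain the string $X=\#_1\,S\,\#_2\,T\,\#_3$, where the \emph{separators} $\#_1,\#_2,\#_3$ are three new letters. Let $N=|X|\le 2n+3$, and let $\ell$ be the current length of an LCS. The positions of $\#_1S\#_2$ are red and those of $T\#_3$ are blue. Each separator occurs only once, so we have the following.

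\begin{observation}\label{obs:sep}
Two equal non-empty fragments of $X$ that start at different positions contain no separator. If one contains a red position and the other a blue position, then they lie in $S$ and $T$, respectively.
\end{observation}

Fix $t=\lceil n^{1/3}\rceil$ and $d=t^2$. The \emph{window} and the \emph{backward window} at position $i$ are
\[
W_i=X[i\dd\min(i+d-1,N)]\qquad\text{and}\qquad B_i=\bigl(X[\max(i-d+1,1)\dd i]\bigr)^R .
\]
Both have the color of $i$. We first maintain the windows, which settles the case $\ell<d$, and then use them for the case $\ell\ge d$.

\subsection{Sorted Windows and Short LCS}

\begin{lemma}\label{lem:windows}
After $\Oh(n\log^2 n)$-time preprocessing, a sorted list of $W_1,\dots,W_N$ can be maintained in $\Oh(d\log^2 n)$ worst-case time per edit and $\Oh(n)$ space. Passing from a position to its member, or back, takes $\Oh(\log n)$ time. The same holds for $B_1,\dots,B_N$.
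\end{lemma}
\begin{proof}
We store the letters of $X$ from left to right in an AVL tree with subtree sizes, with pointers between each letter and the member for its window. This gives the conversion between positions and members.

The member for $W_i$ stores the letter $X[i]$ and, if $i<N$, a \emph{link} to the member for $W_{i+1}$. Write $[U]_d$ for $U$ cut to its first $d$ letters, so that $W_i=[X[i]\,W_{i+1}]_d$. The following invariant will hold even in the middle of an update:
\begin{quote}
Every member other than $\#_3$ equals $[cU]_d$, where $c$ is its stored letter and $U$ is the member it links to.
\end{quote}

\textit{Prepending a letter.}
Given a letter $c\ne\#_3$ and a member $U$, we can insert $[cU]_d$, with letter $c$ and a link to $U$, in $\Oh(\log^2 n)$ time. By Lemma~\ref{lem:list}(d), it suffices to compare this string with any member in $\Oh(\log n)$ time. If the letter stored by that member differs from $c$, the two letters decide the comparison. Otherwise the member equals $[cU']_d$, where $U'$ is its link. Then the $\lcp$ is $\min(d,1+\lcp(U,U'))$, and the order of $U$ and $U'$ is a valid answer, since prepending $c$ and cutting both preserve $\le$. We compare the members $U$ and $U'$ by Lemma~\ref{lem:list}(a).

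\textit{Preprocessing.}
Start with $W_N=\#_3$ and obtain $W_{N-1},\dots,W_1$ by prepending.

\textit{Processing an edit.}
Write the edit as a change from $PYQ$ to $PY'Q$. Here $Y$ and $Y'$ consist of the $d$ letters preceding the edit, followed by the removed letter (if any) in $Y$ and by the new letter (if any) in $Y'$. If fewer than $d$ letters precede the edit, we take all of them and $P$ is empty. Note that $Q$ ends with $\#_3$, and that the windows starting in $P$ or $Q$ do not change. We proceed in three steps.
\begin{enumerate}
\item Insert the windows starting in $Y'$ from right to left by prepending, beginning from the member for the first position of $Q$. All old members stay in the list during this step.
\item If $P$ is non-empty, redirect the link of its last position to the new member for the first position of $Y'$. The invariant is preserved, because the old and the new target both represent the $d$ letters preceding the edit.
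\item Delete the old members for the positions of $Y$, to which no surviving member links. Replace $Y$ by $Y'$ in the tree of letters.
\end{enumerate}
There are at most $d+1$ insertions and $d+1$ deletions, which gives the time bound.

Finally, the backward windows are the windows of $X^R$, whose last letter $\#_1$ is also unique and never edited. The same construction applies to them.
\end{proof}

\begin{lemma}\label{lem:short}
A best pair in the list of windows has $\lcp$ equal to $\min(\ell,d)$, and its common prefix occurs in both $S$ and $T$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:sep}, a common prefix of a red and a blue window is a common substring of $S$ and $T$, and its length is at most $d$. Conversely, if $\ell>0$, the windows at the starts of the two occurrences of an LCS differ in color and share at least $\min(\ell,d)$ letters.
\end{proof}

\subsection{Long LCS}
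Everything in this subsection is computed from scratch for the current $X$. The set of \emph{anchors} is the difference cover
\[
A=\{\,a\in[1,N]\;:\;a\bmod t=0\ \text{ or }\ a\bmod d<t\,\}.
\]
It has size at most $2N/t+t=\Oh(n^{2/3})$ and can be listed in order in $\Oh(|A|)$ time. Since $t$ divides $d$, if $a\in A$ and $a+d\le N$, then $a+d\in A$. For distinct anchors $a$ and $b$, let
\[
\lambda(a,b)=\lcp(B_a,B_b)\qquad\text{and}\qquad\rho(a,b)=\lcp(X_{(a)},X_{(b)}).
\]
The \emph{score} of the pair $(a,b)$ is $\lambda(a,b)+\rho(a,b)-1$.

\begin{lemma}\label{lem:cover}
Suppose that $\ell\ge d$. Then the maximum score of a red anchor $a$ and a blue anchor $b$ is $\ell$. For a pair attaining it, an LCS starts at positions $a-\lambda(a,b)+1$ and $b-\lambda(a,b)+1$ of $X$.
\end{lemma}
\begin{proof}
Consider any red anchor $a$ and blue anchor $b$, and write $\lambda=\lambda(a,b)$ and $\rho=\rho(a,b)$. If $X[a]\ne X[b]$, the score is $-1$. Otherwise $\lambda,\rho\ge1$ and
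\[
X[a-\lambda+1\dd a+\rho-1]=X[b-\lambda+1\dd b+\rho-1].
\]
By Observation~\ref{obs:sep}, this is a common substring of $S$ and $T$, and its length is the score. It remains to find a pair with score at least $\ell$.

Let an LCS start at a red position $i$ and at a blue position $j$. Put $r=(j-i)\bmod t$ and $h=(r-j)\bmod d$. Then $(j+h)\bmod d=r<t$ and $i+h\equiv i+r-j\equiv0\pmod t$. As $0\le h<d\le\ell$, the positions $a=i+h$ and $b=j+h$ lie inside the two occurrences. So they are a red and a blue anchor, with $\lambda(a,b)\ge h+1$ and $\rho(a,b)\ge\ell-h$.
\end{proof}

Lemma~\ref{lem:windows} lets us compute $\lambda$ in $\Oh(\log n)$ time. The next lemma does the same for $\rho$.

\begin{lemma}\label{lem:suffixes}
Given the lists of Lemma~\ref{lem:windows}, a sorted list of the suffixes $X_{(a)}$, $a\in A$, can be built in $\Oh(|A|\log^2 n)$ time.
\end{lemma}
\begin{proof}
Insert the suffixes in decreasing order of $a$, recording the member for each anchor. It suffices to compare $X_{(a)}$ with a member $X_{(b)}$, where $b>a$, in $\Oh(\log n)$ time. First compare $W_a$ with $W_b$.

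Suppose that $\lcp(W_a,W_b)<d$. A window shorter than $d$ ends with $\#_3$ and so is not a prefix of another window. Hence $W_a$ and $W_b$ have a mismatch, and their $\lcp$ and order are those of the suffixes.

Otherwise $W_a=W_b$, and by Observation~\ref{obs:sep} neither contains $\#_3$. Thus $a+d$ and $b+d$ are at most $N$, so they are anchors whose suffixes have already been inserted. Compare these two members and add $d$ to the $\lcp$.
\end{proof}

\begin{lemma}\label{lem:merge}
Given the lists of Lemmas~\ref{lem:windows} and~\ref{lem:suffixes}, a red and a blue anchor of maximum score can be found in $\Oh(|A|\log^3 n)$ time and $\Oh(|A|)$ additional space.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_m$ be the anchors in the lexicographic order of their suffixes, and let $g_r=\rho(a_r,a_{r+1})$. We maintain a partition of this sequence into contiguous \emph{groups}, initially singletons. Each anchor points to its group. Each group has its own sorted list, holding the backward windows of its anchors. An insertion into such a list takes $\Oh(\log^2 n)$ time, with the comparisons supplied by Lemma~\ref{lem:windows}.

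Process the indices $r\in[1,m-1]$ in non-increasing order of $g_r$. For each $r$, unite the groups of $a_r$ and $a_{r+1}$ by moving all members of the smaller list into the larger one. Then find a best pair of the united list, if there is one, and compute the score of its anchors. At the end, return the pair with the highest score seen.

\textit{Correctness.}
Let $(a,b)$ be a red and a blue anchor of maximum score. Consider the step $r$ that first puts them in one group, and let $(a',b')$ be the pair found in this step. By the definition of a best pair, $\lambda(a',b')\ge\lambda(a,b)$. One of $a,b$ is among $a_1,\dots,a_r$ and the other is not, so $\rho(a,b)\le g_r$ by Observation~\ref{obs:min}. Every index $s$ with both $a_s$ and $a_{s+1}$ in the united group has been processed, so $g_s\ge g_r$. The same observation gives $\rho(a',b')\ge g_r\ge\rho(a,b)$. Hence $(a',b')$ also has maximum score.

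\textit{Complexity.}
Whenever an anchor is moved, the size of its group at least doubles. There are therefore $\Oh(m\log m)$ moves, and they dominate the running time. The lists have $m$ members in total.
\end{proof}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
\textsc{Fully Dynamic LCS} can be solved deterministically in $\Oh(n^{2/3}\log^3 n)$ worst-case time per edit, with $\Oh(n)$ space and $\Oh(n\log^2 n)$ preprocessing time.
\end{theorem}
\begin{proof}
We maintain the two lists of Lemma~\ref{lem:windows}. After an edit, we update them and find a best pair of windows. If its $\lcp$ is less than $d$, its common prefix is an LCS by Lemma~\ref{lem:short}. Otherwise $\ell\ge d$. We then run the algorithms of Lemmas~\ref{lem:suffixes} and~\ref{lem:merge}, read off an LCS by Lemma~\ref{lem:cover}, and discard the lists built for the anchors. Positions in $X$ become positions in $S$ and $T$ by subtracting $1$ and $|S|+2$, respectively.

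The time per edit is $\Oh(d\log^2 n+|A|\log^3 n)=\Oh(n^{2/3}\log^3 n)$. The space and the preprocessing time are those of Lemma~\ref{lem:windows}.
\end{proof}

\section{Fully Dynamic Longest Repeat}\label{sec:repeat}
A \emph{repeat} of $S$ is a string that occurs in $S$ at two different positions, possibly with overlap. Amir et al.~\cite{ACPR} also maintain a longest repeat in $\Ot(n^{2/3})$ time per edit. In our setting it suffices to forget the colors.

\begin{theorem}
A longest repeat of a string of length at most $n$ can be maintained under edits within the bounds of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Let $T$ be empty and let $\ell$ be the length of a longest repeat of $S$. Replace every requirement that two members or positions be red and blue by the requirement that they be distinct. In Lemma~\ref{lem:list}, this means marking all gaps. By Observation~\ref{obs:sep}, two equal non-empty fragments of $X$ at distinct positions form a repeat of $S$. In Lemma~\ref{lem:cover}, $i\ne j$ implies $i+h\ne j+h$. The rest of Section~\ref{sec:lcs} is unchanged.
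\end{proof}

\section{Final Remarks}
The exponent $2/3$ comes from balancing the $\Oh(d)$ windows that an edit changes against the $\Oh(n/\sqrt d)$ anchors that we process again. The polylogarithmic bound of~\cite{CGP} relies on anchors that change only locally under edits. It would be interesting to know whether such a bound can be reached with tools as elementary as those used here.

\end{document}
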